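\documentclass[a4paper]{article}
\usepackage[round,comma]{natbib}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\def\RR{\mathbb R}
\def\ZZ{\mathbb Z}
\def\PP{\mathbb P}
\def\Pb{\mathbf P}
\def\Ex{\mathbf E}
\def\1{\mathbf 1}
\def\KL{\mathcal K}
\def\sfl{\mathsf l}
\def\gmin{g_{\min}}
\def\vt{\vartheta}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\begin{document}

\title{The sample complexity of variable selection in high dimensional nonparametric regression}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A smooth regression function of $d$ covariates depends on at most $s$ of them. Comminges and Dalalyan showed that these covariates can be identified from $n$ observations when $s$ is a small multiple of $\log n$, but the known necessary and sufficient sample sizes differ by a factor exponential in $s$. We determine the required sample size up to a constant factor, for all $s$ and all $d\ge2s$, in regression with random design and in Gaussian white noise. Unless $d$ is doubly exponential in $s$, it is of order $s^{-1/4}e^{sH/2}\sqrt{\log d}$, with an explicit $H$ that depends on the ratio of smoothness to relevance. For $d$ polynomial in $n$, consistent selection therefore has a sharp threshold at $s=(2/H)\log n$. The estimator does not need to know the sparsity, the smoothness or the relevance level.
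\end{abstract}

\section{Introduction}\label{sec:1}

When many covariates are recorded and few of them matter, one of the first tasks is to find out which ones do. For linear regression with a well-behaved design, the cost of this task is well understood: to find $s$ relevant covariates among $d$, one needs a sample size $n$ that is polynomial in $s$ and logarithmic in $d$ \citep{W09}. We study the same question for a regression function that is only assumed to be smooth.

\citet{LW08} and \citet{BL08} gave consistent procedures for bounded $s$ and for $d$ at most of order $\log n$. \citet{CD11} showed that $d$ may be much larger and that $s$ may grow like $\log n$. Their conditions depend on the ratio $\vt=L/\kappa$ of a smoothness bound to a relevance level, through the function
$$
\sfl(u)=\min_{0<z<1}\Big\{\log\sum_{m\in\ZZ}z^{m^2}-u\log z\Big\}.
$$
When $\log\log d=o(\log n)$, their estimator is consistent if $\limsup s/\log n<1/\sfl(2\vt)$. Their lower bound for growing $s$ concerns deterministic designs that obey a near-orthogonality condition, and they leave the sharp constants open. For the Gaussian white noise model, \citet{CD12} raised the sufficient constant to $2/\sfl(\vt)$ and proved a lower bound involving $\sfl$ at an argument smaller than $\vt$. These are the best results for this problem that we know of. In both models they leave a gap in the sample size that is exponential in $s$.

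Related results exist for additive models \citep{BS17} and for Gaussian process priors \citep{JT21}. For noiseless Boolean functions, \citet{BHK25} found the optimal sample size, of order $\{2^s\log\binom ds\}^{1/2}+\log\binom ds$, for selecting a set of variables that approximately explains the function. Smoothness plays no role in their problem.

We close the gap. The answer involves a modified theta function. Put
\begin{gather}
\Theta(z)=\sum_{m\in\ZZ}z^{(m^2-1)_+}=3+2z^3+2z^8+\cdots,\nonumber\\
H(\vt)=\min_{0<z<1}\big\{\log\Theta(z)-(\vt-1)\log z\big\},\qquad N_s=s^{-1/2}e^{sH(\vt)}.\label{defH}
\end{gather}
Let $\sigma^2$ be the noise variance, and fix $\vt>1$. The main conclusions, for $d\ge2s$, are as follows.
\begin{itemize}
\item In Gaussian white noise, the sample size needed for selection is of exact order
\begin{equation}\label{rate}
\frac{\sigma^2}{\kappa}\Big(\sqrt{N_s\log d}+s\log d\Big).
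\end{equation}
\item In regression with random design, $\sigma^2\ge\kappa$ and a fourth moment bound on the regression function, the exact order is \eqref{rate} plus one explicit term. That term matters only when $\log d$ is roughly between $N_s/s^4$ and $N_se^{o(s)}$, and there it makes regression strictly harder than white noise.
\item In both models, if $\log\log d=o(\log n)$, consistent selection is possible when $\limsup s/\log n<2/H(\vt)$ and impossible when $\liminf s/\log n>2/H(\vt)$. Since $H(\vt)<\sfl(\vt)$, this improves on both earlier sufficient conditions for every $\vt$. For $\vt=2$, the earlier constants are about $0.47$ in regression and $1.13$ in white noise, and the true one is about $1.18$.
\end{itemize}

Section~\ref{sec:2} gives the assumptions. Section~\ref{sec:3} defines the estimator and states the upper bound, and Section~\ref{sec:4} counts the lattice points that govern it. Lower bounds are in Section~\ref{sec:5}. Section~\ref{sec:6} puts the bounds together and says what remains open. The longer proofs are in the Appendix.

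\section{Notation and assumptions}\label{sec:2}

We observe independent and identically distributed pairs $(X_i,Y_i)\in[0,1]^d\times\RR$ with
$$
Y_i=f(X_i)+\sigma\varepsilon_i,\qquad i=1,\dots,n.
$$
We identify $[0,1]^d$ with the torus. Norms and inner products of functions refer to the Lebesgue measure. For $k\in\ZZ^d$ let $\theta_k=\int f(x)e^{-2\pi\mathrm ik\cdot x}dx$, and set
$$
Q_j[f]=\sum_{k:k_j\ne0}|\theta_k|^2,\qquad D_j[f]=\sum_kk_j^2|\theta_k|^2 .
$$
Thus $Q_j[f]^{1/2}$ is the norm of an orthogonal projection of $f$, and $D_j[f]=\|\partial_jf\|_2^2/4\pi^2$ when $f$ is periodic and Lipschitz. Throughout, $d\ge2$ and $1\le s\le d$.
\begin{description}
\item[{[C1]}] The design has a known density $g\ge\gmin>0$ on $[0,1]^d$.
\item[{[C2]}] The function $f$ depends only on the variables in a set $J=J_f$ with $|J|\le s$, and $Q_j[f]\ge\kappa$ and $D_j[f]\le L$ for all $j\in J$.
\item[{[C3]}] $\|f\|_4\le L_4$ and $\|f\|_\infty\le L_\infty$. The value $L_\infty=\infty$ is allowed.
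\item[{[C4]}] $\Ex[\varepsilon_i|X_i]=0$ and $\Ex[\varepsilon_i^2|X_i]\le1$.
\end{description}
Conditions [C1] and [C2] are those of \citet{CD11}, who write $d^*$ for $s$. Conditions [C3] and [C4] relax their assumptions of a bounded $f$ and sub-Gaussian noise. We assume $\vt=L/\kappa>1$. The letters $c$ and $C$ denote positive constants that depend only on $\vt$ and may change from line to line.

For an integer vector $k$ of any length, let $w(k)=\sum_i(k_i^2-1)_+$. Condition [C2] gives
\begin{equation}\label{budget}
\sum_kw(k)|\theta_k|^2=\sum_{j\in J}\big(D_j[f]-Q_j[f]\big)\le s\kappa(\vt-1).
\end{equation}

\begin{remark}
Inequality \eqref{budget} explains why $H$ replaces $\sfl$. Every relevant variable must spend $\kappa$ of its budget $L$ on being relevant. Only the remainder is available for spreading the function over high frequencies.
\end{remark}

\section{Estimation of the set of relevant variables}\label{sec:3}

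The estimator is built from tests of the hypotheses $j\notin J$. First keep each observation, independently, with probability $\gmin/g(X_i)$. The retained observations have a uniform design and still satisfy [C4]. Split them into two halves of equal size $n_0$, dropping one observation if necessary.

A test is indexed by $j\in R\subset I\subset\{1,\dots,d\}$ and an integer $b\ge1$. Put $r=|R|$ and $\rho_R(k)=r^{-1}\mathrm{Card}\{i\in R:k_i\ne0\}$. Define the weights
\begin{equation}\label{weights}
a_k=\Big(b-\frac{w(k)}{\rho_R(k)}\Big)_+\quad\text{if $k_j\ne0$ and $k_i=0$ for all $i\notin I$},
\end{equation}
and $a_k=0$ otherwise. The trigonometric polynomial $K(x)=\sum_ka_ke^{2\pi\mathrm ik\cdot x}$ is real and even. From the first half of the sample, compute
$$
h(x)=\frac1{n_0}\sum_iY_iK(x-X_i).
$$
For a function $\phi$, write $\bar\phi=(\int_0^1\phi^2dx_j)^{1/2}$. Let $m=\lceil36r\log d+8\log b\rceil$. If $m>n_0$, the test is negative. Otherwise take $m$ disjoint blocks of size $\nu=\lfloor n_0/m\rfloor$ from the second half. A block $B$ \emph{votes} if
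\begin{equation}\label{vote}
\sum_{i\in B}Y_ih(X_i)>23\Big(\sum_{i\in B}(Y_i^2+\sigma^2)\,\bar h(X_i)^2\Big)^{1/2}.
\end{equation}
The test $(I,R,j,b)$ is \emph{positive} if at least $m/2$ blocks vote.

Call a set $I$ \emph{admissible} if it has an enumeration $j_1,\dots,j_{|I|}$ such that, for each $r$, the test $(I,\{j_1,\dots,j_r\},j_r,b)$ is positive for some $b$. The empty set is admissible. Our estimator $\widehat J$ is an admissible set of largest cardinality. It uses $g$, $\gmin$ and $\sigma$, but none of $s,\kappa,L,L_4,L_\infty$.

Let $z_\vt$ be the minimizer in \eqref{defH}.

\begin{theorem}\label{thm1}
There is a constant $A$, depending only on $\vt$, with the following property. If {\rm[C1]--[C4]} hold and, for some $t\in[1,s]$,
\begin{equation}\label{cond}
n\gmin\kappa\ge A\bigg\{(\sigma^2+L_4^2)\,z_\vt^{-t/2}\sqrt{N_s\log d}
+\Big(\sigma^2+\min\Big\{L_\infty^2,\frac{sL_4^4}{t\kappa}\Big\}\Big)s\log d\bigg\},
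\end{equation}
then $\Pb(\widehat J\ne J)\le1/4$.
\end{theorem}

The choice $t=1$ is the relevant one unless $d$ is doubly exponential in $s$. By Hoeffding's inequality, the most frequent output over $q$ disjoint subsamples, each satisfying \eqref{cond}, is wrong with probability at most $e^{-q/8}$. Consistent estimation is therefore possible whenever the ratio of the two sides of \eqref{cond} tends to infinity.

A union bound over all candidate sets would put $s\log d$ under the square root. The enumeration avoids this. The variable in position $r$ is tested at level about $d^{-9r}$, so a set with $r$ irrelevant variables must pass a test at least that strict. For the true set, the squared norm of the weights decreases geometrically in $r$, which pays for the stricter levels.

Several ingredients are borrowed. Truncated weights of the form $(b-w)_+$ are classical in minimax testing \citep{IS03}. Studentizing a statistic whose direction is learned on a separate sample appears in \citet{KR24}. Voting over blocks goes back to \citet{NY83}, and rank-dependent levels are familiar from \citet{BH95}.

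\section{Counting lattice points}\label{sec:4}

In view of \eqref{budget}, the relevant set of frequencies is
$$
S(s,\vt)=\{k\in\ZZ^s:\ w(k)\le(\vt-1)s\}.
$$
It takes the place of the Euclidean ball, whose lattice points were counted by \citet{MO90} and \citet{CD11} with the saddle point method. Bounds up to constants are enough here, and they follow from exponential tilting.

\begin{proposition}\label{prop1}
Let $\vt>1$.
\begin{enumerate}
\item The minimizer $z_\vt\in(0,1)$ is unique. The function $H$ is concave, $H'(\vt)=-\log z_\vt>0$, and $\log3\le H(\vt)<\sfl(\vt)$.
\item For all $s\ge1$, $cN_s\le|S(s,\vt)|\le CN_s$. The constants are uniform over compact sets of values of $\vt$.
\item There is $\alpha\in(0,1]$, depending only on $\vt$, such that the following holds. If $R\subset\{1,\dots,s\}$, $|R|=r\ge1$, $t\ge0$ and $b=\lceil(\vt-1)s+\alpha r+t\rceil$, then
$$
\sum_{k\in\ZZ^s:\,\rho_R(k)>0}\Big(b-\frac{w(k)}{\rho_R(k)}\Big)_+^2\le Ce^{-cr}z_\vt^{-t}N_s .
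$$
\end{enumerate}
\end{proposition}

\section{Tightness of the conditions}\label{sec:5}

In this section the design is uniform and the $\varepsilon_i$ are standard Gaussian, independent of the design. Let $\mathcal F$ be the class defined by [C2] and [C3]. The \emph{sample complexity} is
$$
n^*=\inf\Big\{n:\ \inf_{\widetilde J}\sup_{f\in\mathcal F}\Pb_f(\widetilde J\ne J_f)\le1/4\Big\}.
$$
We write $\KL$ for the Kullback--Leibler divergence and use the following form of Fano's lemma.

\begin{lemma}\label{fano}
Let $J_1,\dots,J_M$ be distinct sets, $M\ge2$. For each $l$, let $\PP_l$ be the law of the data when $f$ is drawn from a prior that gives probability at least $0.95$ to $\{f\in\mathcal F,\,J_f=J_l\}$. If $\max_l\KL(\PP_l,\PP_\circ)<(\log M)/20$ for some law $\PP_\circ$, then every estimator has $\sup_{\mathcal F}\Pb_f(\widetilde J\ne J_f)>1/4$.
\end{lemma}

\begin{proof}
Suppose not. Then $p=M^{-1}\sum_l\PP_l(\widetilde J=J_l)\ge2/3$, while $q=M^{-1}\sum_l\PP_\circ(\widetilde J=J_l)\le1/M$. By data processing and convexity, $\max_l\KL(\PP_l,\PP_\circ)$ is at least the divergence between the Bernoulli laws with parameters $p$ and $q$. For $M\ge4$ this is at least $\frac23\log M-\log2\ge\frac16\log M$. For $M\le3$ it is at least $1/18>(\log3)/20$, by Pinsker's inequality.
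\end{proof}

With a random design, a single observation already carries information on $\|f\|_2$, so the law under $f=0$ is a poor choice of $\PP_\circ$. The next lemma compares a mixture with the product of its own marginals. It needs no condition on the empirical Gram matrix.

\begin{lemma}\label{info}
Let $F:\RR^q\to L^2([0,1]^d)$ be $\lambda$-Lipschitz, and let $\xi$ be standard Gaussian in $\RR^q$. When $f=F(\xi)$, denote by $\PP$ the law of the $n$ observations and by $\bar P$ the law of one of them. For every law $P_\circ$ on $[0,1]^d\times\RR$,
$$
\KL(\PP,P_\circ^{\otimes n})\le\frac{n^2q\lambda^4}{4\sigma^4}+n\KL(\bar P,P_\circ).
$$
\end{lemma}

Our priors use random phases where \citet{CD11} use random signs. Write $x(R)=\sum_{j\in R}x_j$. Given $v>0$, $S=S(s',\vt')$ and a nonempty set $R$ disjoint from $\{1,\dots,s'\}$, let
\begin{equation}\label{G}
G(x)=\sqrt{\frac{2v}{|S|}}\ \sum_{k\in S}\cos2\pi\Big(\sum_{i\le s'}k_ix_i+x(R)+U_k\Big),
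\end{equation}
with independent $U_k$ uniform on $[0,1]$. This random function has three properties.
\begin{enumerate}
\item[(a)] For $j\in R$, $Q_j[G]=D_j[G]=v$. Since $S$ is invariant under permutations, there is a nonrandom $\beta\in[0,1]$ such that $Q_i[G]=\beta v$ and $D_i[G]-Q_i[G]\le v(\vt'-1)$ for all $i\le s'$.
\item[(b)] The law of $G(x)$ depends neither on $x$ nor on $R$. It satisfies $\Ex G(x)^4\le3v^2$ and, by Hoeffding's inequality, $\Pb(|G(x)|>u)\le2e^{-u^2/4v}$.
\item[(c)] Write $U_k=\Phi(\xi_k)$, where $\Phi$ is the standard Gaussian distribution function. Then $\xi\mapsto G$ is Lipschitz with $\lambda^2=2\pi v/|S|$. The first term in Lemma~\ref{info} becomes $\pi^2v^2n^2/(\sigma^4|S|)$.
\end{enumerate}

\begin{theorem}\label{thm2}
There are constants $C_0,C_1,c>0$, depending only on $\vt$, such that if $d\ge2s$ and $\min(L_4^2,L_\infty^2)\ge C_0\kappa$, then
$$
n^*\ge c\,\frac{\sigma^2}{\kappa}\Big(e^{-C_1s\eta}\sqrt{N_s\log d}+s\log d\Big),\qquad
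\eta=\exp\Big(-\frac{L_\infty^2}{128\kappa}\Big).
$$
In particular, $n^*$ is at least a constant times \eqref{rate} if also $L_\infty^2\ge128\kappa\log s$.
\end{theorem}

\begin{proof}
By scaling, take $\kappa=1$. Suppose first that $s\ge2$. Put $\delta=36\eta$, $v=(1+\delta)^2$ and $\vt'=\vt/v$. For $C_0$ large we have $v\le4$ and $\vt'\ge(1+\vt)/2$. For each $j\in\{s,\dots,d\}$, take $G$ as in \eqref{G} with $s'=s-1$ and $R=\{j\}$, and set
$$
F=G+\sqrt{2v(1-\beta)}\,\cos2\pi(x_1+\dots+x_{s-1}),\qquad f=\max\{-L_\infty,\min(F,L_\infty)\}.
$$
The two terms of $F$ have disjoint spectra. By (a), $Q_i[F]=v$ and $D_i[F]\le v\vt'=L$ for every $i\in J_j=\{1,\dots,s-1,j\}$. Clipping does not increase $|\partial_iF|$, so $D_i[f]\le L$. The second term of $F$ is bounded by $\sqrt8\le L_\infty/2$, so (b) gives
$$
\Ex\|F-f\|_2^2\le\int_0^\infty4u\,e^{-(u+L_\infty/2)^2/16}du\le32\eta^2 .
$$
Hence $\|F-f\|_2\le\delta$ with probability at least $39/40$, and then $Q_i[f]^{1/2}\ge\sqrt v-\delta=1$ for all $i\in J_j$. Also $\|G\|_4^4\le120v^2$ with probability at least $39/40$, and then $\|f\|_4\le10\le L_4$. So $f\in\mathcal F$ and $J_f=J_j$ with probability at least $0.95$.

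By (b), the law $\bar P$ of one observation does not depend on $j$. Clipping is a contraction in $L^2$, so Lemma~\ref{info} and (c) give $\KL(\PP_j,\bar P^{\otimes n})\le Cn^2/(\sigma^4|S|)$. Since $\vt-\vt'\le C\eta$, Proposition~\ref{prop1} yields $|S|\ge cN_se^{-2C_1s\eta}$ for a suitable $C_1$. There are $d-s+1\ge\sqrt d$ values of $j$. Lemma~\ref{fano} now gives
\begin{equation}\label{low1}
n^*\ge c\sigma^2e^{-C_1s\eta}\sqrt{N_s\log d}.
\end{equation}

Next, for any $s\ge1$, consider the $\binom ds$ functions $\sqrt2\cos2\pi x(I)$ with $|I|=s$, as in Proposition~2 of \citet{CD11}. They belong to $\mathcal F$, and each has divergence $n/2\sigma^2$ from $f=0$. Lemma~\ref{fano} gives $n^*\ge c\sigma^2s\log(d/s)$. This settles the case $s=1$, and it gives the term $s\log d$ when $d\ge s^2$. When $d<s^2$, that term is dominated by \eqref{low1}, because $H\ge\log3>1$ and $C_1\eta\le1/2$ for $C_0$ large.
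\end{proof}

For $L_\infty=\infty$, the last term of \eqref{cond} can exceed \eqref{rate} in a range of very large $d$. The next result shows that this loss cannot be avoided. The reason is that part of the signal can be placed on a set that the design rarely visits. Put
\begin{equation}\label{y}
y=\frac{\kappa^2s^4\log d}{\sigma^4N_s}.
\end{equation}

\begin{proposition}\label{prop2}
Let $d\ge2s$, $\sigma^2\ge\kappa$, $L_\infty=\infty$ and $L_4^2\ge C_0\kappa$, with $C_0$ large enough in terms of $\vt$. Then $n^*\ge c\,s^2\log d/\log(2+y)$.
\end{proposition}

\section{Discussion}\label{sec:6}

The upper and lower bounds match. We write $\asymp$ for equality up to constant factors.

\begin{corollary}\label{cor}
Consider the model of Section~\ref{sec:5} with $d\ge2s$.
\begin{enumerate}
\item If $L_\infty=\infty$, $L_4^2\ge C_0\kappa$ and $\sigma^2\ge\kappa$, then, with constants depending only on $\vt$ and $L_4^2/\kappa$,
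$$
n^*\asymp\frac{\sigma^2}{\kappa}\Big(\sqrt{N_s\log d}+s\log d\Big)+\frac{s^2\log d}{\log(2+y)} .
$$
\item If $L_4=L_\infty$ and $\kappa\max(C_0,128\log s)\le L_\infty^2\le\sigma^2$, then $n^*$ is of order \eqref{rate}, with constants depending only on $\vt$.
\end{enumerate}
\end{corollary}

\begin{proof}
The lower bounds are Theorem~\ref{thm2} and Proposition~\ref{prop2}. The second upper bound is Theorem~\ref{thm1} with $t=1$. For the first, take $\kappa=1$, define $t_0\asymp\log(2+y)$ by $z_\vt^{-t_0}=\sqrt{2+y}$, and let $t$ be the point of $[1,s]$ closest to $t_0$. Then $s^2/t\le s+s^2/t_0$. The first term of \eqref{cond} is at most a constant times
$$
\sigma^2\sqrt{N_s\log d}\,(2+y)^{1/4}=s^2\log d\;y^{-1/2}(2+y)^{1/4}.
$$
Use the left-hand expression when $y\le1$ and the right-hand one when $y>1$.
\end{proof}

When $y\le1$, the extra term in the first part is dominated by \eqref{rate}. The order \eqref{rate} then also holds with any finite $L_\infty^2\ge\kappa\max(C_0,128\log s)$. When $y\to\infty$ and $\log y=o(s\kappa/\sigma^2)$, the extra term dominates.

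In the white noise model one observes $Y(\phi)=\langle f,\phi\rangle+\sigma n^{-1/2}\mathbb W(\phi)$ for $\phi\in L^2$, where $\mathbb W$ is an isonormal Gaussian process and $n>0$ is real. There the extra term is absent and no moment condition is needed.

\begin{proposition}\label{prop3}
In the white noise model, for $d\ge2s$, the sample complexity of the class defined by {\rm[C2]} alone is of order \eqref{rate}, with constants depending only on $\vt$.
\end{proposition}

These results determine the constant in front of $\log n$. Fix $\sigma>0$, $\kappa$, $L$ and $L_4^2\ge C_0\kappa$, let $L_\infty=\infty$ and $d\ge2s$, and suppose that $\log\log d/\log n\to\zeta\in[0,1)$. By Theorems~\ref{thm1} and~\ref{thm2} and Proposition~\ref{prop3}, in both models consistent selection is
$$
\text{possible if }\ \limsup\frac s{\log n}<\frac{2-\zeta}{H(\vt)},\qquad
\text{impossible if }\ \liminf\frac s{\log n}>\frac{2-\zeta}{H(\vt)} .
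$$

In regression, the fourth moment in [C3] cannot be replaced by the second. For $0<\ell\le1$, let
\begin{equation}\label{psi}
\psi_\ell(u)=\sqrt{2/\ell}\,\sin(2\pi u/\ell)\,\1_{[0,\ell]}(u).
\end{equation}
With $\ell=\vt^{-1/2}$, the function $\sqrt\kappa\prod_{i\le s}\psi_\ell(x_i)$ satisfies [C2] and has squared $L^2$ norm $\kappa$. It vanishes outside a set of measure $\vt^{-s/2}$, so distinguishing it from $0$ requires $n\ge\vt^{s/2}/2$. This is exponentially larger than $\sqrt{N_s}$ for large $\vt$, since the choice $z=e^{-1/(2\vt)}$ shows that $H(\vt)<\sfl(\vt)\le\frac12+\log(1+\sqrt{2\pi\vt})$.

Some questions remain. If $L_\infty$ is finite and fixed while $s\to\infty$, our bounds determine the exponent $H$ only up to $2C_1e^{-L_\infty^2/128\kappa}$. We do not identify the leading constant in $n^*$ or track its dependence on $\vt$. Finally, $\widehat J$ involves an exhaustive search, and we make no claim about what can be computed efficiently.

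\begin{thebibliography}{99}
\bibitem[Benjamini and Hochberg(1995)]{BH95} Y. Benjamini and Y. Hochberg. Controlling the false discovery rate: a practical and powerful approach to multiple testing. \emph{J. Roy. Statist. Soc. B}, 57:289--300, 1995.
\bibitem[Beretta et~al.(2025)]{BHK25} L. Beretta, N. Harms and C. Koch. Feature selection and junta testing are statistically equivalent. arXiv:2505.04604, 2025.
\bibitem[Bertin and Lecu\'e(2008)]{BL08} K. Bertin and G. Lecu\'e. Selection of variables and dimension reduction in high-dimensional non-parametric regression. \emph{Electron. J. Stat.}, 2:1224--1241, 2008.
\bibitem[Butucea and Stepanova(2017)]{BS17} C. Butucea and N. Stepanova. Adaptive variable selection in nonparametric sparse additive models. \emph{Electron. J. Stat.}, 11, 2017.
\bibitem[Comminges and Dalalyan(2011)]{CD11} L. Comminges and A.~S. Dalalyan. Tight conditions for consistent variable selection in high dimensional nonparametric regression. \emph{COLT}, PMLR 19:187--206, 2011.
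\bibitem[Comminges and Dalalyan(2012)]{CD12} L. Comminges and A.~S. Dalalyan. Tight conditions for consistency of variable selection in the context of high dimensionality. \emph{Ann. Statist.}, 40:2667--2696, 2012.
\bibitem[Ingster and Suslina(2003)]{IS03} Yu.~I. Ingster and I.~A. Suslina. \emph{Nonparametric Goodness-of-Fit Testing Under Gaussian Models}. Springer, 2003.
\bibitem[Jiang and Tokdar(2021)]{JT21} S. Jiang and S.~T. Tokdar. Variable selection consistency of Gaussian process regression. \emph{Ann. Statist.}, 49, 2021.
\bibitem[Kim and Ramdas(2024)]{KR24} I. Kim and A. Ramdas. Dimension-agnostic inference using cross U-statistics. \emph{Bernoulli}, 30, 2024.
\bibitem[Lafferty and Wasserman(2008)]{LW08} J. Lafferty and L. Wasserman. Rodeo: sparse, greedy nonparametric regression. \emph{Ann. Statist.}, 36:28--63, 2008.
\bibitem[Mazo and Odlyzko(1990)]{MO90} J.~E. Mazo and A.~M. Odlyzko. Lattice points in high-dimensional spheres. \emph{Monatsh. Math.}, 110:47--61, 1990.
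\bibitem[Nemirovsky and Yudin(1983)]{NY83} A.~S. Nemirovsky and D.~B. Yudin. \emph{Problem Complexity and Method Efficiency in Optimization}. Wiley, 1983.
\bibitem[Talagrand(1996)]{T96} M. Talagrand. Transportation cost for Gaussian and other product measures. \emph{Geom. Funct. Anal.}, 6:587--600, 1996.
\bibitem[Wainwright(2009)]{W09} M.~J. Wainwright. Information-theoretic limits on sparsity recovery in the high-dimensional and noisy setting. \emph{IEEE Trans. Inform. Theory}, 55:5728--5741, 2009.
\end{thebibliography}

\appendix

\section{Proof of Theorem~\ref{thm1}}\label{appA}

We condition on the number of retained observations. If $m$ independent events each have probability at most $1/8$, Hoeffding's inequality shows that at least half of them occur with probability at most $e^{-m/4}$. By the choice of $m$,
\begin{equation}\label{level}
e^{-m/4}\le d^{-9r}b^{-2}.
\end{equation}

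\paragraph{Step 1: tests of irrelevant variables.}
Let $j\notin J$. Condition on the first half of the sample, and fix a block $B$. Condition further on all coordinates other than the $j$th of the points $X_i$, $i\in B$. This fixes $f(X_i)$ and $\bar h(X_i)$. Since $\int h\,dx_j=0$, the left side of \eqref{vote} is then centered, with variance at most
$$
W=\sum_{i\in B}\big(f(X_i)^2+\sigma^2\big)\bar h(X_i)^2 .
$$
It exceeds $4\sqrt W$ with probability at most $1/16$. By Markov's inequality, $\sum_B\varepsilon_i^2\bar h(X_i)^2\le16\sum_B\bar h(X_i)^2$ with probability at least $15/16$. In that case the bound $f(X_i)^2\le2Y_i^2+2\sigma^2\varepsilon_i^2$ gives $W\le33\sum_B(Y_i^2+\sigma^2)\bar h(X_i)^2$. As $4\sqrt{33}<23$, the block votes with probability at most $1/8$. The blocks are independent given the first half, so the test is positive with probability at most \eqref{level}.

\paragraph{Step 2: wrong sets.}
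Suppose that some $I\ne J$ with $|I|\ge|J|$ is admissible. In its enumeration, let $r$ be the last position with $j_r\notin J$, and put $R=\{j_1,\dots,j_r\}$. Then $I\setminus J\subset R$, and hence $|J\setminus I|\le|I\setminus J|\le r$. The set $I=R\cup(J\cap I)$ is determined by $R$ and $J\setminus I$. For given $r$, there are at most $d^r$ choices of $(R,j_r)$ and at most $(d+1)^r\le d^{2r}$ choices of $J\setminus I$. By Step~1, such an $I$ exists with probability at most
$$
\sum_{r\ge1}\sum_{b\ge1}d^{3r}d^{-9r}b^{-2}\le1/32 .
$$
It remains to show that $J$ is admissible with probability at least $7/8$. We may assume that $J\ne\emptyset$, so that $\kappa\le\min(L_4^2,L_\infty^2)$. Then \eqref{cond} implies $n\gmin\ge As\log d$. The number of retained observations is binomial with mean $n\gmin$. For $A$ large we thus have $n_0\ge n\gmin/8$ with probability at least $31/32$, and we assume this from now on.

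\paragraph{Step 3: an enumeration of $J$.}
Let $R\subset J$ with $|R|=r\ge1$, and let $b=\lceil(\vt-1)s+\alpha r+t\rceil$. For $j\in R$, put $\mu=\sum_ka_k|\theta_k|^2$, with the weights of the test $(J,R,j,b)$. By [C2] and \eqref{budget}, the average of $\mu$ over $j\in R$ is
$$
\sum_k\big(b\rho_R(k)-w(k)\big)_+|\theta_k|^2\ge\frac br\sum_{j\in R}Q_j[f]-s\kappa(\vt-1)\ge\kappa(\alpha r+t).
$$
Start from $R=J$. At each stage choose $j_r\in R$ with the largest $\mu$, and remove it from $R$. This defines a nonrandom enumeration of $J$, with one test for each $r$.

Fix $r$, and write $\|a\|^2=\sum_ka_k^2$ and $V=\sigma^2+L_4^2$. We have $m\le Cr\log d\le n_0$ for $A$ large, and
\begin{equation}\label{basic}
\mu\ge c\kappa(r+t),\qquad b\le Cs,\qquad\nu\ge\frac{cn_0}{r\log d}.
\end{equation}
Part 3 of Proposition~\ref{prop1} applies after padding vectors in $\ZZ^J$ with zeros. Together with \eqref{cond}, it gives
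\begin{equation}\label{norm}
V\|a\|\sqrt{\log d}\le CA^{-1}e^{-cr}n_0\mu .
\end{equation}

\paragraph{Step 4: the first half of the sample.}
Write $h=h_0+h_1$ with $h_0=\Ex h=K*f$. Then $\|h_0\|_2^2\le b\mu$. The Hausdorff--Young and H\"older inequalities give
$$
\|h_0\|_4^2\le\Big(\sum_k|a_k\theta_k|^{4/3}\Big)^{3/2}\le\|a\|\mu .
$$
The variable $\langle f,h\rangle=n_0^{-1}\sum_iY_ih_0(X_i)$ has mean $\mu$. Its variance is at most $n_0^{-1}\int(f^2+\sigma^2)h_0^2\le V\|a\|\mu/n_0$. By Chebyshev's inequality and \eqref{norm}, $\Pb(\langle f,h\rangle<\mu/2)\le CA^{-1}e^{-cr}$.

Let $\omega=f^2+\bar f^2+2\sigma^2$, so that $\|\omega\|_2\le2V$. Pointwise, $\Ex h_1^2\le n_0^{-1}(f^2+\sigma^2)*K^2$. Since $\|K^2\|_1=\|a\|^2$, Young's inequality gives $\Ex\int\omega h_1^2\le2V^2\|a\|^2/n_0$. Apply Markov's inequality at level $1/(64r^2)$ and sum over $r$. For $A$ large, with probability at least $15/16$ we have, for all $r$ simultaneously,
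\begin{equation}\label{good}
\langle f,h\rangle\ge\mu/2,\qquad\int\omega h_1^2\le128r^2V^2\|a\|^2/n_0 .
\end{equation}

\paragraph{Step 5: the second half of the sample.}
Condition on a first half satisfying \eqref{good}. For a block $B$, define the seminorm
$$
Z(\phi)=\Big|\sum_{i\in B}Y_i\phi(X_i)-\nu\langle f,\phi\rangle\Big|+23\Big(\sum_{i\in B}(Y_i^2+\sigma^2)\bar\phi(X_i)^2\Big)^{1/2}.
$$
The block votes whenever $Z(h)<\nu\mu/2$. Taking second moments and using $\int f^2\bar\phi^2=\int\bar f^2\phi^2$, we get
\begin{equation}\label{Z1}
\Ex Z(\phi)\le24\Big(\nu\int\omega\phi^2\Big)^{1/2}.
\end{equation}
We also have
\begin{equation}\label{Z2}
\Ex Z(\phi)\le C\sqrt\nu\,\big(\sigma+\min\{L_\infty,L_4\nu^{1/4}\}\big)\|\phi\|_2 .
\end{equation}
The bound with $L_\infty$ follows from \eqref{Z1}. For the other bound, let $\tau=L_4\nu^{1/4}$ and $f_2=f\1_{\{|f|>\tau\}}$, so that $\|f_2\|_2\le L_4^2/\tau=\tau/\sqrt\nu$. Replacing $f$ by $f-f_2$, both in the $Y_i$ and in $\langle f,\phi\rangle$, changes $Z(\phi)$ by at most
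$$
\sum_{i\in B}|f_2(X_i)|\big(|\phi(X_i)|+23\bar\phi(X_i)\big)+\nu|\langle f_2,\phi\rangle| .
$$
This has expectation at most $25\sqrt\nu\,\tau\|\phi\|_2$. Applying \eqref{Z1} to $f-f_2$, which is bounded by $\tau$, proves \eqref{Z2}.

By \eqref{basic}--\eqref{Z1},
$$
\Big(\frac{\Ex Z(h_1)}{\nu\mu}\Big)^2\le\frac{Cr^3V^2\|a\|^2\log d}{n_0^2\mu^2}\le\frac C{A^2}.
$$
By \eqref{Z2}, \eqref{basic} and the inequality $r/(r+t)^2\le1/t$,
\begin{align*}
\Big(\frac{\Ex Z(h_0)}{\nu\mu}\Big)^2&\le\frac{Cb}{\nu\mu}\big(\sigma^2+\min\{L_\infty^2,L_4^2\sqrt\nu\}\big)\\
&\le C\frac{\sigma^2s\log d}{n_0\kappa}+C\min\bigg\{\frac{L_\infty^2s\log d}{n_0\kappa},\Big(\frac{L_4^4s^2\log d}{n_0\kappa^2t}\Big)^{1/2}\bigg\}\le\frac C{\sqrt A}.
\end{align*}
For $A$ large, $\Ex Z(h)\le\nu\mu/16$, so each block fails to vote with probability at most $1/8$. By \eqref{level}, some test of the enumeration is negative with probability at most $\sum_rd^{-9r}\le1/32$. In total, $J$ fails to be admissible with probability at most $1/32+1/16+1/32=1/8$. Together with Step~2, this proves the theorem. \qed

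\section{Proof of Proposition~\ref{prop1}}

\paragraph{First assertion.}
For $z\in(0,1)$, give $m\in\ZZ$ probability $z^{w(m)}/\Theta(z)$, and let $T_s$ be the sum of $s$ independent copies of $w(m)$. As a function of $\log z$, $\log\Theta(z)$ has derivative $\Ex T_1$ and second derivative $\mathrm{Var}\,T_1>0$. The mean $\Ex T_1$ tends to $0$ as $z\to0$. It tends to $\infty$ as $z\to1$, because $\Theta(z)\to\infty$. So the minimizer $z_\vt$ is the unique solution of $\Ex T_1=\vt-1$, and it is smooth and increasing in $\vt$. Differentiation gives $H'=-\log z_\vt$, so $H$ is concave. The bound $H\ge\log3$ holds because $\Theta\ge3$. Finally,
$$
z\Theta(z)=\sum_mz^{m^2}-(1-z)<\sum_mz^{m^2},
$$
and evaluating at the minimizer that defines $\sfl(\vt)$ gives $H(\vt)<\sfl(\vt)$.

\paragraph{Second assertion.}
From now on $z=z_\vt$ and $\Theta=\Theta(z)$. With $u=(\vt-1)s=\Ex T_s$,
$$
|S(s,\vt)|=e^{sH(\vt)}\,\Ex\big[z^{u-T_s}\1_{\{T_s\le u\}}\big].
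$$
By the Berry--Esseen theorem, the distribution function of the standardized $T_s$ is within $C/\sqrt s$ of $\Phi$, with $C$ locally bounded in $\vt$. In particular,
\begin{equation}\label{atom}
\max_m\Pb(T_s=m)\le C/\sqrt{s+1},\qquad s\ge0 .
\end{equation}
Summing a geometric series gives the upper bound. The same theorem provides constants $C'$ and $s_0$ such that $\Pb(u-C'<T_s\le u)\ge s^{-1/2}$ for $s\ge s_0$. This gives the lower bound for $s\ge s_0$. For $s<s_0$, use $0\in S(s,\vt)$.

\paragraph{Third assertion.}
For any real $u$, \eqref{atom} gives
$$
\sum_{k\in\ZZ^{s-r}}(u-w(k))_+^2=\Theta^{s-r}z^{-u}\,\Ex\big[z^{u-T_{s-r}}(u-T_{s-r})_+^2\big]\le\frac{C\,\Theta^{s-r}z^{-u}}{\sqrt{s-r+1}} .
$$
Apply this to the coordinates outside $R$, with $u=b\rho_R(k)-w(k_R)$, where $k_R=(k_i)_{i\in R}$. Note that $(b-w/\rho_R)_+\le r(b\rho_R-w)_+$ when $\rho_R>0$, and that $r(s-r+1)\ge s$. The sum in the proposition is therefore at most
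$$
Cr^{5/2}s^{-1/2}\Theta^{s-r}\sum_{k_R\in\ZZ^R}z^{w(k_R)-b\rho_R(k)}
=Cr^{5/2}s^{-1/2}\Theta^sz^{-b}\Big(\frac{z^{b/r}+\Theta-1}{\Theta}\Big)^r .
$$
Since $b/r\ge\vt-1$, the last fraction is at most $q=1-(1-z^{\vt-1})/\Theta<1$. Also $s^{-1/2}\Theta^sz^{-b}\le N_sz^{-\alpha r-t-1}$. It remains to choose $\alpha\in(0,1]$ with $qz^{-\alpha}<1$. \qed

\section{Proof of Lemma~\ref{info}}

Let $\mathcal N$ be the law of $\xi$. We use the inequality of \citet{T96}: for every law $\Pi$ on $\RR^q$ there is a coupling of $\xi'\sim\Pi$ and $\xi''\sim\mathcal N$ with $\Ex|\xi'-\xi''|^2\le2\KL(\Pi,\mathcal N)$.

Let $P_f$ be the law of one observation, so that $\KL(P_f,P_{f'})=\|f-f'\|_2^2/2\sigma^2$. Let $\Pi_i$ be the posterior law of $\xi$ given the first $i$ observations. Given these observations, the next one has law $\int P_{F(u)}\Pi_i(du)$, while $\bar P=\int P_{F(u)}\mathcal N(du)$. Joint convexity of the divergence and Talagrand's coupling give
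$$
\KL\Big(\int P_{F(u)}\Pi_i(du),\,\bar P\Big)\le\frac{\Ex\|F(\xi')-F(\xi'')\|_2^2}{2\sigma^2}\le\frac{\lambda^2}{\sigma^2}\KL(\Pi_i,\mathcal N).
$$
The expectation of $\KL(\Pi_i,\mathcal N)$ is the mutual information between $\xi$ and the first $i$ observations. It is at most
$$
\Ex\,\KL\big(P_{F(\xi)}^{\otimes i},P_{F(0)}^{\otimes i}\big)\le\frac{iq\lambda^2}{2\sigma^2}.
$$
Summing over $i<n$ with the chain rule, we obtain $\KL(\PP,\bar P^{\otimes n})\le n^2q\lambda^4/4\sigma^4$. Since every marginal of $\PP$ equals $\bar P$, we have $\KL(\PP,P_\circ^{\otimes n})=\KL(\PP,\bar P^{\otimes n})+n\KL(\bar P,P_\circ)$, and the lemma follows. \qed

\section{Proof of Proposition~\ref{prop2}}

Take $\kappa=1$, and put $\gamma=\vt-1$ and $t=\log(2+y)$. We first fix $A'$ such that $A'\gamma H'(\vt+\gamma)/2\ge H(\vt)+1$, and then a sufficiently small $c_0>0$. Both depend only on $\vt$. If $y\le1$, then $s^2\log d\le\sigma^2\sqrt{N_s\log d}$. If $t\ge c_0s$, then $s^2\log d/t\le\sigma^2s\log d/c_0$. Theorem~\ref{thm2} covers both cases, so assume $y>1$ and $t<c_0s$. Then $s>1/c_0$ is large and $\log d\ge N_s/s^4$, whence $d\ge4s^2$. Set
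$$
r=\lceil t\rceil\le2t,\qquad p=A'r/s,\qquad s'=s-r-4,\qquad E=\{s'+1,\dots,s'+4\}.
$$
For $c_0$ small, $s'\ge s/2$ and $p\le\min(1/4,\gamma,\gamma^2/4)$. The priors are indexed by the sets $R\subset\{s'+5,\dots,d\}$ of size $r$. Their number is $M\ge(d/2s)^r\ge d^{r/2}$.

\paragraph{The priors.}
Take $G$ as in \eqref{G}, with $v=1-p$ and $\vt'=1+\gamma/(1-p)\in[\vt+\gamma p,\vt+\gamma]$. By Proposition~\ref{prop1} and the choice of $A'$,
$$
|S|\ge cs^{-1/2}\exp\big\{s'H(\vt)+s'\gamma pH'(\vt+\gamma)\big\}\ge cN_se^r\ge cN_sy .
$$
With $\ell=\sqrt{p/\gamma}$ and $\psi_\ell$ from \eqref{psi}, let $\Lambda(x)=\sqrt p\prod_{i\in E}\psi_\ell(x_i)$. Note that
$$
\int\psi_\ell=0,\qquad\|\psi_\ell\|_2=1,\qquad\|\psi_\ell'\|_2^2=4\pi^2/\ell^2,\qquad\|\psi_\ell\|_4^4=3/(2\ell).
$$
Let $\chi$ be obtained by clipping $\sin2\pi u$ to $[-\sqrt p,\sqrt p]$ and normalizing in $L^2$. Outside a set of measure at most $\sqrt p$, the function $\chi$ equals its maximum or its minimum. Hence $|\chi|\le\sqrt2$ and $\|\chi'\|_2^2/4\pi^2\le2/\sqrt p$. Also $\int\chi=0$. Define
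\begin{gather*}
f(x)=G(x)+\Lambda(x)\chi(x(R))+f_0(x),\\
f_0(x)=\sqrt{2(1-\beta v)}\cos2\pi(x_1+\dots+x_{s'})+\sqrt{2(1-p)}\cos2\pi x(E).
\end{gather*}
The four summands have disjoint spectra, so their contributions to $Q_i$ and $D_i$ add. We obtain $Q_i[f]=1$ for all $i\in\{1,\dots,s'\}\cup E\cup R$, and
$$
D_i[f]\le\begin{cases}1+v(\vt'-1)=\vt,&i\le s',\\ 1-p+p/\ell^2\le\vt,&i\in E,\\ 1-p+2\sqrt p\le\vt,&i\in R.\end{cases}
$$
The second summand has fourth moment at most $4p^2(3/(2\ell))^4\le21\gamma^2$. With (b), this shows that $f\in\mathcal F$ with probability at least $0.95$ when $C_0$ is large.

\paragraph{The divergences.}
Let $P_\circ$ be the law of $(X,Y)$, where
$$
Y=f_0(X)+G^\circ+\Lambda(X)\chi(U)+\sigma\varepsilon .
$$
Here $X$ and $U$ are uniform, $G^\circ$ has the law of $G(x)$, $\varepsilon$ is standard Gaussian, and all four are independent. The law $P_\circ$ does not depend on $R$. The law $\bar P_R$ of one observation has the same description with $X(R)$ in place of $U$. Modulo $1$, $X(R)$ is uniform and independent of $\Lambda(X)$. Writing $\mathcal I$ for mutual information, data processing gives
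$$
\KL(\bar P_R,P_\circ)\le\int\mathcal I\big(U;\,\Lambda(x)\chi(U)+\sigma\varepsilon\big)\,dx .
$$
The integrand vanishes outside a set of measure $\ell^4=p^2/\gamma^2$. To bound it on that set, reveal whether $\chi(U)$ is maximal, minimal or neither. This costs at most $\log3$. Only the third case leaves further information, and that case has probability at most $\sqrt p$. Since $\Lambda^2\le16\gamma^2/p$ and $\sigma\ge1$, the Gaussian capacity bound shows that the integrand is at most
$$
\log3+\tfrac12\sqrt p\,\log(1+32\gamma^2/p)\le C .
$$
Lemma~\ref{info}, property (c) and \eqref{y} now give
$$
\KL(\PP_R,P_\circ^{\otimes n})\le\frac{Cn^2}{\sigma^4N_sy}+Cnp^2\le\frac{Cn^2}{s^4\log d}+\frac{Cnr^2}{s^2}.
$$
If $n\le c\,s^2\log d/t$ with $c$ small, this is less than $r\log d/40\le(\log M)/20$. Lemma~\ref{fano} completes the proof. \qed

\section{Proof of Proposition~\ref{prop3}}

\paragraph{Upper bound.}
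Suppose that $n$ is at least $A$ times \eqref{rate}. Adding and subtracting an independent copy of the noise produces two independent observations $Y^+$ and $Y^-$, each with noise variance $2\sigma^2/n$. Put $h(x)=Y^+(K(x-\cdot))$, and declare the test $(I,R,j,b)$ positive if
$$
Y^-(h)>\sigma\|h\|_2\sqrt{m/n}.
$$
Define $\widehat J$ from these tests as before. If $j\notin J$, then $\langle f,h\rangle=0$ and the test is positive with probability at most $e^{-m/4}$. So Step~2 of Appendix~\ref{appA} applies.

Use the enumeration of Step~3 with $t=1$. The bounds on $\mu$, $b$ and $m$ are unchanged, and \eqref{norm} holds with $\sigma^2$ and $n$ in place of $V$ and $n_0$. The variable $\langle f,h\rangle$ has mean $\mu$ and variance $2\sigma^2\|h_0\|_2^2/n\le2\sigma^2\|a\|\mu/n$. Moreover, $\Ex\|h-h_0\|_2^2=2\sigma^2\|a\|^2/n$. As in Step~4, with probability at least $15/16$ we have, for all $r$,
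$$
\langle f,h\rangle\ge\mu/2,\qquad\|h\|_2^2\le2b\mu+256r^2\sigma^2\|a\|^2/n .
$$
On this event $\sigma^2m\|h\|_2^2/(n\mu^2)\le C/A$, so $\langle f,h\rangle\ge2\sigma\|h\|_2\sqrt{m/n}$ for $A$ large. The $r$th test is then negative with probability at most $e^{-m/4}\le d^{-9r}$. Hence $\Pb(\widehat J\ne J)\le1/4$.

\paragraph{Lower bound.}
Use the priors in the proof of Theorem~\ref{thm2}, with $\kappa=1$ and $L_\infty=\infty$. Let $\PP_\circ$ be the law of the data under the nonrandom function $F-G$, which does not depend on $j$. Let $G'$ be an independent copy of $G$. By Jensen's inequality and Hoeffding's lemma,
$$
\KL(\PP_j,\PP_\circ)\le\log\Ex\,e^{n\langle G,G'\rangle/\sigma^2}
=|S|\log\Ex\exp\Big(\frac{n\cos2\pi U}{\sigma^2|S|}\Big)\le\frac{n^2}{2\sigma^4|S|},
$$
where $U$ is uniform on $[0,1]$. The single cosines again have divergence $n/2\sigma^2$ from $f=0$. The rest of the proof of Theorem~\ref{thm2} applies unchanged. \qed

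\end{document}
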